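\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\bF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\cD{\mathcal D}
\newcommand\oM{\overline M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bl}{Bl}

\title[Kappa classes via plane septics]{Kappa classes of Burniat and Campedelli surfaces via plane septics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short, computer-free proofs of Alexeev's theorems on the kappa classes of Burniat and Campedelli surfaces and on the Chow ring of $(\bP^2)^7/\!/\SL(3)$. Both families are treated as covers of a plane branched in a curve of degree~$7$. One constant has to be corrected: for Burniat surfaces $\kappa_2$ has degree $15/4$, not $47/4$.
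\end{abstract}

\maketitle

\section{Introduction}

Kappa classes on the moduli spaces of KSBA stable pairs were introduced by Alexeev in \cite{Ale23} and studied further in \cite{Ale26,JT26}. The theorems of \cite{Ale23} compute them in two cases. For the non-nodal Burniat surfaces of degree~$4$, the proof starts from the compactifications of \cite{AP,AH}, computes two $4$-dimensional polytopes, and follows an intersection number through four blowups. For Campedelli surfaces, the main work is to find the Chow ring of $(\bP^2)^7/\!/\SL(3)$ and its $\GL(3,2)$-invariants. This is done with Brion's reduction to a maximal torus \cite{Bri} and computer algebra.

Below, we prove all four of these results, \cite[Thms.~5.1, 6.2, 6.4, 6.6]{Ale23}, by hand. The first one is false as stated there: the degree of $\kappa_2$ is $\frac{15}4$ rather than $\frac{47}4$. Remark~\ref{rem:correction} confirms this in two other ways. The other three hold as stated, up to one misprinted exponent. All references to \cite{Ale23} are to its arXiv version.

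The new ingredient in the Burniat case is a pair of equations for the entire universal family. They present it as a $\bZ_2^2$-cover of a split $\bP^2$-bundle, so the kappa classes become Segre classes. The constructions of \cite{AP,AH} are not needed for this; the moduli space is recovered along the way. For a single smooth fiber, the equations are a variant of the classical diagonal form of a quartic del Pezzo surface, see e.g.\ \cite{Sko}.

In the Campedelli case we read the relations off the unstable locus, using the standard excision method of equivariant intersection theory \cite{EG}. We then compare with cohomology by the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES93}, cf.\ \cite{KW}. The closest earlier results are the general presentation theorems of \cite{ES89,Bri} and, for quiver moduli, of Franzen \cite{Fra}. We use none of them. The last step, Theorem~\ref{thm:cam}, is Alexeev's argument written with a generating function.

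The ground field is $\bC$, Chow rings have rational coefficients, and projective bundles parameterize lines.

\section{Kappa classes and plane bundles}

For a family $f\colon(\cY,\frac12\cD)\to S$ of stable surface pairs over a smooth base, the kappa classes are
\[
\kappa_l=f_*L^{l+2}\in A^l(S),\qquad L=K_{\cY/S}+\tfrac12\cD .
\]
Burniat and Campedelli surfaces are $\bZ_2^k$-covers of such pairs, with canonical class pulled back from $L$. Passing to the cover multiplies $\kappa_l$ by $2^k$. As in \cite{Ale23}, we state the results for the pairs, with labeled branch curves. In both cases $2L$ will come from a class $\eta$ of the following kind.

\begin{lemma}\label{lem:segre}
Let $p\colon P\to S$ be a $\bP^2$-bundle, and let $\eta\in A^1(P)$ have degree $1$ on the fibers. If $\eta^3+g_1\eta^2+g_2\eta+g_3=0$ with $g_i\in A^i(S)$, then
\[
\sum_{l\ge0}p_*\eta^{l+2}=(1+g_1+g_2+g_3)^{-1}.
\]
\end{lemma}
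\begin{proof}
We have $p_*1=p_*\eta=0$ and $p_*\eta^2=1$. Multiply the relation by $\eta^k$ for each $k\ge0$ and push it forward.
\end{proof}

\section{Burniat surfaces}

Let $\Sigma=\Bl_3\bP^2$ be the del Pezzo surface of degree $6$. It has a hexagon of $(-1)$-curves and three rulings. Blow up two points so as to obtain a del Pezzo surface $Y$ of degree $4$. Let $D$ consist of the hexagon and the strict transforms of the six fibers through the two points. We call $(Y,\frac12D)$, with its twelve curves labeled, a \emph{Burniat pair}. The non-nodal Burniat surfaces of degree $4$ are $\bZ_2^2$-covers of these pairs.

A Burniat pair is given by two points of the torus of $\Sigma$ up to translation. So these pairs form an irreducible surface in the KSBA space. The compactified moduli space $\oM_4$ is the normalization of its closure.

\subsection{The family}

Our base is another copy of $\Sigma$, the blowup of the coordinate points of a plane with coordinates $y_1,y_2,y_3$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Let $H$ be the class of a line, $E_i$ the exceptional curves, and $E=\sum E_i$. The strict transform $F_i$ of $\{y_i=0\}$ has class $H-E+E_i$. Choose equations $a_i$ of $E_i$ and $b_i$ of $F_i$ with $y_i=b_ia_ja_k$. The incidences in the hexagon say that at every point of $\Sigma$
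\begin{equation}\label{eq:hex}
\text{at most one $a_i$ and at most one $b_i$ vanish, and $(a_i,b_i)\ne(0,0)$ for all $i$.}
\end{equation}

Let $p\colon P=\bP\big(\bigoplus\cO(-E_i)\big)\to\Sigma$ and $h=c_1(\cO_P(1))$. The fiber coordinate $x_i$ is a section of $\cO(h-E_i)$, and the triangle $T=\{x_1x_2x_3=0\}$ has class $-K_{P/\Sigma}$. All the $a_ix_i$ are sections of $\cO(h)$, and all the $b_ix_i$ are sections of $\cO(h+H-E)$. Put
\[
Q(x_1,x_2,x_3)=x_1^2+x_2^2+x_3^2-2(x_1x_2+x_2x_3+x_3x_1).
\]
In the total space of $\cO(h)\oplus\cO(h+H-E)$, define $\cY$ by
\begin{equation}\label{eq:family}
u^2=Q(a_1x_1,a_2x_2,a_3x_3),\qquad v^2=Q(b_1x_1,b_2x_2,b_3x_3).
\end{equation}
The projection $\pi\colon\cY\to P$ is finite and flat of degree $4$. It is branched over two families of conics $C_a\sim2h$ and $C_b\sim2(h+H-E)$. The divisor $\cD=\pi^*T$ is the sum of the twelve $\bP^1$-bundles
\begin{equation}\label{eq:lines}
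x_i=0,\qquad u=\pm(a_jx_j-a_kx_k),\qquad v=\pm(b_jx_j-b_kx_k).
\end{equation}
Set $f=p\circ\pi$. By adjunction,
\begin{equation}\label{eq:eta}
2L=\pi^*\eta,\qquad \eta=2K_{P/\Sigma}+T+C_a+C_b=h+2H-E.
\end{equation}

\subsection{Kappa classes}

\begin{theorem}\label{thm:bur}
The morphism $f\colon(\cY,\frac12\cD)\to\Sigma$ is a family of stable pairs, and it identifies $\Sigma$ with $\oM_4$. Its kappa classes are
\[
\kappa_0=1,\qquad\kappa_1=-K_\Sigma,\qquad\kappa_2=\tfrac{15}4\,[\mathrm{pt}].
\]
\end{theorem}
\begin{proof}
Put $N_i=2H-E_j-E_k$. The divisor $\{x_i=0\}$ has class $\eta-N_i$. The three coordinates have no common zero, so $\prod(\eta-N_i)=0$. By \eqref{eq:eta} we have $\kappa_l=4\cdot2^{-l-2}p_*\eta^{l+2}$, and Lemma~\ref{lem:segre} gives
\[
\sum_l2^l\kappa_l=\prod_{i=1}^3(1-N_i)^{-1}.
\]
Now $\sum N_i=6H-2E=-2K_\Sigma$, $N_i^2=2$ and $N_iN_j=3$. Thus $\kappa_0=1$, $2\kappa_1=-2K_\Sigma$, and $4\kappa_2$ has degree $3\cdot2+3\cdot3=15$.

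The variety $\cY$ and the divisors \eqref{eq:lines} are flat over $\Sigma$, the divisor $2L$ is Cartier, and the fibers are stable by Lemma~\ref{lem:stable} below. So $f$ is a stable family. By Lemma~\ref{lem:general}, its classifying map induces a birational morphism $\Sigma\to\oM_4$. Over a contracted curve the family would become trivial after a finite base change, so $\kappa_1$ would have degree $0$ there. But $\kappa_1=-K_\Sigma$ is ample. Hence the morphism is finite, and it is an isomorphism since $\oM_4$ is normal.
\end{proof}

\begin{lemma}\label{lem:stable}
Every fiber $(Y,\frac12D)$ of $f$ is a stable pair.
\end{lemma}
\begin{proof}
We first show that the divisor $\Delta=\frac12(T+C_a+C_b)$ on $\bP^2$ is log canonical (lc). We use inversion of adjunction \cite[Thm.~5.50]{KM}: if $C$ is a smooth curve on a smooth surface, $\Theta\ge0$ does not contain $C$, and the coefficients of $\Theta|_C$ are at most $1$, then $C+\Theta$ is lc near $C$.

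If $a_1a_2a_3\ne0$, then $C_a$ is a smooth conic touching $T$ at three distinct points, so $C_a+\frac12T$ is lc. The same holds for $C_b$. If both conics are smooth, $\Delta$ is the average of these two lc divisors, so it is lc.

Otherwise we may assume $a_1=0$. By \eqref{eq:hex} we can rescale so that $a_2=a_3=b_1=1$, and $(b_2,b_3)\ne(0,0)$. Then $C_a$ is twice the line $x_2=x_3$. On this line $T+C_b$ has the equation
\[
x_1x_2^2\,\big(x_1^2-2(b_2+b_3)x_1x_2+(b_2-b_3)^2x_2^2\big).
\]
The last factor is divisible neither by $x_2$ nor by $x_1^2$. So all roots have multiplicity at most $2$, and $\Delta$ is lc near $C_a$. If $C_b$ is smooth, then $\Delta\le C_b+\frac12T$ away from $C_a$. If $C_b$ is a double line, then $\Delta$ is lc near $C_b$ by symmetry, and it equals $\frac12T$ away from both conics. In either case $\Delta$ is lc.

The surface $Y$ is a complete intersection in $\bP^4$. The components of $C_a+C_b$ have multiplicity at most $2$ because $\Delta$ is lc. So by \eqref{eq:family}, $Y$ has at worst double crossings in codimension $1$. No side of $T$ lies in $C_a+C_b$, so $Y$ is smooth at the generic points of $D$. Finally, $K_Y+\frac12D=\pi^*(K_{\bP^2}+\Delta)$ is ample. A finite crepant cover of an lc pair is lc \cite[Prop.~5.20]{KM}. Applying this to the components of the normalization of $Y$ shows that $(Y,\frac12D)$ is semi log canonical.
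\end{proof}

\begin{lemma}\label{lem:general}
Over the open set where $y_1,y_2,y_3$ are nonzero and distinct, the fibers of $f$ are pairwise non-isomorphic Burniat pairs.
\end{lemma}
\begin{proof}
Here we can take $a_i=1$ and $b_i=y_i$. A line $\sum\xi_ix_i=0$ with all $\xi_i\ne0$ is tangent to $C_a$ if $\sum1/\xi_i=0$, and to $C_b$ if $\sum y_i/\xi_i=0$. So these two distinct smooth conics have four common tangents: the sides of $T$ and the line with $\xi_i=1/(y_j-y_k)$. The dual conics thus meet transversally, and therefore so do $C_a$ and $C_b$. Hence $Y$ is a smooth quartic del Pezzo surface. As in \eqref{eq:lines}, the preimage of each common tangent is a cycle of four lines. This accounts for all $16$ lines of $Y$.

Contract two opposite lines of the fourth cycle. This presents $Y$ as the blowup of a sextic del Pezzo surface at two points. The twelve curves of the resulting Burniat pair are lines which are not contracted and meet at most one of the contracted lines. So they do not belong to the fourth cycle, and they must be the components of $D$. We label the divisors \eqref{eq:lines} according to this presentation of one fiber; it deforms to the other fibers.

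Consider the line in $D$ over $x_1=0$ with signs $(+,+)$, with the coordinate $x_2/x_3$. It meets the lines over $x_2=0$ at $0$, and those over $x_3=0$ at $\infty$. It meets the lines over $x_1=0$ with signs $(-,+)$ and $(+,-)$ at $1$ and at $y_3/y_2$. Thus the labeled pair determines $y_3/y_2$ as a cross-ratio, and likewise $y_1/y_3$.
\end{proof}

\begin{remark}\label{rem:correction}
Here are two checks on $\kappa_2$ that do not use \eqref{eq:family}.

First, $L$ is nef \cite[Sec.~2]{Ale23}, and so is $N=f^*(-K_\Sigma)$. The Hodge index inequality $(L^3N)^2\ge(L^4)(L^2N^2)$, together with $\kappa_0=1$ and $\kappa_1=-K_\Sigma$, reads $36\ge6\deg\kappa_2$. This rules out $\frac{47}4$.

Second, one can carry out the blowup computation whose details are omitted in \cite[Sec.~5.3]{Ale23}. It starts with $(2L)^4=126$ on a toric model. The base change $\beta_1$ to $\Bl_1\Sigma$, with exceptional curve $e$, preserves this number. The center of $\beta_2$ is a curve with normal bundle $\cO(-1)\oplus\cO^2$ lying on six branch divisors. So $2L$ drops by twice the exceptional divisor, and $(2L)^4$ drops by $16$. Each of the two sections blown up next has normal bundle $\cO(-e)^2$, and $2L$ restricts to it as $m=-K_\Sigma-2e$. Each lowers $(2L)^4$ by $6m^2+8me+3e^2=25$. The result is $126-16-50=60=2^4\cdot\frac{15}4$.
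\end{remark}

\section{Campedelli surfaces}

The Campedelli surfaces in question are $\bZ_2^3$-covers of a plane branched in seven lines. Let $\dim V=3$ and $G=\SL(V)$, and view $X=\bP(V)^7$ as the space of seven labeled lines in $\bP(V^*)$. For the symmetric polarization, the stable and semistable loci are the same set $X^{\rm s}$: no three lines coincide and no five have a common point. The group $\PGL(V)$ acts freely on it. The smooth projective sixfold $\oM=X/\!/G$ is the compactified moduli space of the pairs $(\bP^2,\frac12\sum B_i)$, and the moduli space of surfaces is its quotient by $\GL(3,2)$, see \cite{AP}.

We have $A^*(\oM)=A_G^*(X^{\rm s})$ by \cite[Thms.~3, 4]{EG}. Let $c_2,c_3$ be the equivariant Chern classes of $V$, let $z_i$ be the hyperplane classes on $X$, and let $h$ be the one on $\bP(V^*)$. On the universal plane $p\colon X\times\bP(V^*)\to X$, the line $B_i$ has class $h+z_i$, and
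\begin{equation}\label{eq:h}
h^3+c_2h-c_3=0.
\end{equation}

\subsection{Chow ring}

For $K\subset\{1,\dots,7\}$, write $\sigma_k(K)$ for the $k$-th elementary symmetric polynomial in the $z_i$, $i\in K$.

\begin{theorem}\label{thm:chow}
There are isomorphisms
\[
A^*(\oM)\simeq H^*(\oM,\bQ)\simeq\bQ[z_1,\dots,z_7,c_2,c_3]/J,
\]
where $J$ is generated by the following polynomials, for all distinct $i,j,k$ and all $K$ with $|K|=5$:
\begin{enumerate}
\item $z_i^3+c_2z_i+c_3$,
\item $\alpha_K=\sigma_3(K)-c_2\sigma_1(K)+c_3$,
\item $\beta_K=\sigma_4(K)-c_2\sigma_2(K)+c_3\sigma_1(K)+c_2^2$,
\item $z_i^2z_j^2+z_j^2z_k^2+z_k^2z_i^2+(z_i+z_j+z_k)(z_iz_jz_k-c_3)+c_2(z_i^2+z_j^2+z_k^2)+c_2^2$.
\end{enumerate}
The $\beta_K$ may be replaced by any one of them, or by their sum. The $28$ cubics {\rm(1)} and {\rm(2)} are linearly independent. The groups $A^0,\dots,A^6$ have dimensions $1,7,29,64,29,7,1$.
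\end{theorem}

In \cite{Ale23} the term $c_2z_3^2$ of (4) is misprinted as $c_2z_3^3$.

\begin{proof}
By the projective bundle formula, $R=A_G^*(X)$ is the polynomial ring modulo (1). The unstable locus is the union of the triple diagonals $\Delta_{ijk}$ and of the images under $p$ of the varieties $W_K=\bigcap_{i\in K}B_i$. A proper surjection is surjective on rational Chow groups. So by excision, $A^*(\oM)$ is $R$ modulo the classes pushed forward from the $\Delta_{ijk}$ and $W_K$.

Now $\Delta_{ijk}\simeq\bP(V)^5$, and $W_K$ is a tower of projective bundles over $\bP(V^*)$ with hyperplane classes $z_i$. Hence every class on them is a polynomial in $h,z_i,c_2,c_3$. By the projection formula, the kernel of $R\to A^*(\oM)$ is generated by the $[\Delta_{ijk}]$ and by $p_*(h^n[W_K])$ for $n=0,1,2$.

The diagonal $\Delta_{ij}$ is the zero locus of $\cO(-z_i)\to V/\cO(-z_j)$, so its class is $z_i^2+z_iz_j+z_j^2+c_2$. The product $[\Delta_{ijk}]=[\Delta_{ij}][\Delta_{ik}]$ expands to (4) plus $(z_i+z_j+z_k)$ times (1). Next, reducing by \eqref{eq:h} gives
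\begin{equation}\label{eq:W}
[W_K]=\prod_{i\in K}(h+z_i)=\alpha_Kh^2+\beta_Kh+\gamma_K
\end{equation}
for some $\gamma_K\in R$. The three pushforwards are $\alpha_K$, $\beta_K$ and $\gamma_K-c_2\alpha_K$. By (1), $-z_i$ is a root of \eqref{eq:h}. Substituting it for $h$ in \eqref{eq:W}, with $i\in K$, gives $\gamma_K=z_i\beta_K-z_i^2\alpha_K$. This proves the presentation of $A^*(\oM)$.

For $i\notin K$, the coefficient of $h^2$ in $(h+z_i)[W_K]$ is $\beta_K+z_i\alpha_K$, and it depends only on $K\cup\{i\}$. So modulo (2), $\beta_K$ does not change when one element of $K$ is exchanged. Thus all the $\beta_K$ are congruent, and one of them, or their sum, is enough.

A linear relation among the cubics cannot involve (1), as one sees from the monomials $z_i^3$. Suppose $\sum\lambda_K\alpha_K=0$, and put $\phi(I)=\sum_{K\supset I}\lambda_K$. The coefficients of $z_iz_jz_k$ show that $\phi(I)=0$ for $|I|=3$. Summing over triples gives the same for $|I|<3$. If $K$ is the complement of $\{i,j\}$, then $\lambda_K=\phi(\emptyset)-\phi(\{i\})-\phi(\{j\})+\phi(\{i,j\})=0$.

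The ring $A^*(\oM\times\oM)$ is a quotient of $A^*_{G\times G}(X\times X)=R\otimes R$. So the class of the diagonal has the form $\sum\mu_n\times\nu_n$, and every Chow or cohomology class $\xi$ on $\oM$ equals $\sum\deg(\xi\mu_n)\,\nu_n$. It follows that the cycle map is both surjective and injective. In degrees $0,1,2,3$ the dimensions are $1$, $7$, $28+1$ and $(84+7+1)-28=64$. Poincar\'e duality gives the rest.
\end{proof}

\subsection{$\GL(3,2)$-invariants}

Identify the seven indices with the points of $\bP^2(\bF_2)$, and let $\Gamma=\GL(3,2)$. Put $s_k=\sigma_k(\{1,\dots,7\})$. Let $s_3'$ be the sum of $z_iz_jz_k$ over the seven collinear triples, and let $t=s_3-5s_3'$. From now on we abbreviate
\[
s=s_1,\qquad q=s_2,\qquad c=c_2,\qquad d=c_3.
\]

\begin{theorem}\label{thm:inv}
The graded pieces of $A^*(\oM)^\Gamma$ have dimensions $1,1,3,4,3,1,1$ and bases
\[
1;\quad s;\quad s^2,c,q;\quad s^3,cs,qs,t;\quad c^2,cq,q^2;\quad c^2s;\quad c^3.
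\]
This algebra is the quotient of $\bQ[s,c,q,t]$ by $ts$, $tc$, $tq$, $t^2+126c^3$ and
\begin{align*}
r_1&=45s^4-1246c^2+1090cq-240q^2,& r_4&=5cqs-16c^2s,\\
r_2&=15cs^2-28c^2+35cq-10q^2,& r_5&=5q^2s-59c^2s,\\
r_3&=3qs^2-49c^2+46cq-11q^2.
\end{align*}
\end{theorem}
\begin{proof}
\emph{The relations $r_i$.} Let $F(h)=\prod_{i=1}^7(h+z_i)$. Over $A^*(\oM)$, any product of five of these factors vanishes modulo \eqref{eq:h}. Hence so do $F$, $F'$ and $F''$. The three coefficients of the remainder of $\frac12F''$ (left) and of $F'$ (right) give
\begin{align*}
6s_3-15cs+21d&=0,& 3s_4-5cq+6sd+7c^2&=0,\\
3s_4-10cq+15sd+21c^2&=0,& 2s_5-4cs_3+5qd+6c^2s-14cd&=0,\\
s_5+10qd-21cd&=0,& s_6+4ds_3-6csd+7d^2&=0.
\end{align*}
The coefficient of $h^2$ for $F$ gives $s_5-cs_3+qd+c^2s-2cd=0$. Linear elimination, one degree at a time, turns these into
\begin{gather}
2s_3=5cs-7d,\quad 3s_4=7c^2+3sd,\quad s_5=cd,\quad s_6=7d^2-4csd,\label{eq:sk}\\
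9sd=5cq-14c^2,\qquad qd=2cd,\qquad c^2s=3cd.\label{eq:sd}
\end{gather}

Let $p_n=\sum z_i^n$. From (1) we get $p_{n+3}+cp_{n+1}+dp_n=0$. By Newton's identities, \eqref{eq:sk} and \eqref{eq:sd}, the case $n=0$ becomes
\begin{equation}\label{eq:d}
7d=2s^3-6qs+17cs,
\end{equation}
and the case $n=1$ becomes $2r_3-r_2=0$. The sum of the $35$ relations (4) is
\[
5q^2-9ss_3+6s_4-15sd+15c(s^2-2q)+35c^2,
\]
which \eqref{eq:sk} and \eqref{eq:sd} turn into $-\frac12r_2$. So $r_2=r_3=0$. Now multiply \eqref{eq:d} by $s$, $c$ and $q$. Eliminate $d$ by \eqref{eq:sd}, and eliminate $cs^2$ and $qs^2$ by $r_2$ and $r_3$. The results are
\[
r_1=0,\qquad s(69c^2-40cq+5q^2)=0,\qquad s(84c^2-41cq+4q^2)=0.
\]
The last two are equivalent to $r_4=r_5=0$.

\smallskip
\emph{Their consequences.} Consider $R'=\bQ[s,c,q]/(r_1,\dots,r_5)$. By $r_1,r_2,r_3$, it is spanned in degrees $\ge4$ by the monomials $c^iq^j$ and $sc^iq^j$. In degree $5$ it is spanned by $c^2s$. Put $w=c^2s^2$, so that $5cqs^2=16w$ and $5q^2s^2=59w$. Then $cr_2,qr_2,cr_3,qr_3$ are four linear equations in $c^3,c^2q,cq^2,q^3$, with determinant $\pm1099$. Their solution is
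\begin{equation}\label{eq:top}
(c^3,\ c^2q,\ cq^2,\ q^3)=(\tfrac67,\ 3,\ \tfrac{48}5,\ 30)\,w.
\end{equation}
Now $cr_4=0$ gives $sw=0$, so $R'$ vanishes in degree $7$. By \eqref{eq:top} every element of degree $8$ is divisible by $s$, so it vanishes too. Thus $R'$ is spanned by the $13$ listed elements other than $t$.

\smallskip
\emph{Dimensions and generators.} The group $\Gamma$ is $2$-transitive and has two orbits on triples. So its invariants of degree $\le2$ are those of $S_7$, and the invariant cubic polynomials have the basis $s^3,cs,qs,t,s_3,d$. The cubic relations (1) and (2) are independent and form two $\Gamma$-orbits. They therefore impose two invariant relations, which eliminate $s_3$ and $d$. By duality, the invariants of $\Gamma$ and of $S_7$ also agree in degrees $4,5,6$, where they have dimensions $3,1,1$.

The $S_7$-invariants are generated by $c$, $d$ and the $p_n$. By the recursion for $p_n$ and \eqref{eq:d}, they are generated by $s,c,q$. Hence $s,c,q,t$ generate $A^*(\oM)^\Gamma$.

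\smallskip
\emph{The relations involving $t$.} The $S_7$-average of $t$ is zero. The classes $ts$, $tc$, $tq$ and $ts_3$ are $S_7$-invariant, being $\Gamma$-invariant of degree $\ge4$. So they equal their averages, which are zero. In particular $t^2=25s_3'^2-s_3^2$.

Since $S_7$ acts trivially on $A^6(\oM)$, all monomials with $k$ factors $z_i^2$ and $6-2k$ simple factors have the same class $m_k$. Counting pairs of subsets by the size of their intersection, we get $s_6=7m_0$ and
\begin{align*}
s_3'^2&=7(m_3+6m_1),& s_3^2&=35(m_3+12m_2+18m_1+4m_0),\\
ss_5&=21(5m_1+2m_0),& qs_4&=105(2m_2+4m_1+m_0).
\end{align*}
Therefore
\[
t^2=140(m_3-3m_2+3m_1-m_0)=4s_3^2-10qs_4+20ss_5-70s_6.
\]
By \eqref{eq:sd} we have $csd=\frac13w$, $qsd=\frac23w$ and $s^3d=\frac29w$. Then \eqref{eq:d} gives $7d^2=\frac{19}9w$. Substituting \eqref{eq:sk} and \eqref{eq:top},
\[
t^2=\big(\tfrac{148}9-\tfrac{230}3+\tfrac{20}3-\tfrac{490}9\big)w=-108w=-126c^3.
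\]

So the algebra defined by the stated relations surjects onto $A^*(\oM)^\Gamma$. The former is spanned by the $14$ listed elements and the latter has dimension $14$, so they are isomorphic.
\end{proof}

\subsection{Kappa classes}

\begin{theorem}\label{thm:cam}
The kappa classes on $\oM$ satisfy
\[
\sum_l2^{l+2}\kappa_l=\big((1-s)^3+c(1-s)-d\big)^{-1}.
\]
Explicitly, $2^2\kappa_0=1$, $2^3\kappa_1=3s$, $2^4\kappa_2=6s^2-c$, and
\begin{align*}
2^5\kappa_3&=10s^3-5cs+d,\\
2^6\kappa_4&=15s^4-15cs^2+6ds+c^2,\\
2^7\kappa_5&=21s^5-35cs^3+21ds^2+7c^2s-2cd,\\
2^8\kappa_6&=28s^6-70cs^4+56ds^3+28c^2s^2-16cds+d^2-c^3.
\end{align*}
\end{theorem}
\begin{proof}
The universal family is the quotient of $X^{\rm s}\times\bP(V^*)$, so we can compute equivariantly. The class $\eta=2L$ equals $-6h+\sum(h+z_i)=h+s$. By \eqref{eq:h} it satisfies $(\eta-s)^3+c(\eta-s)-d=0$, and Lemma~\ref{lem:segre} gives the first formula. Its part of degree $l$ is $\sum_n\binom{l+2}{n+2}e_ns^{l-n}$, where $e_n$ is the part of degree $n$ of
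\[
(1+c-d)^{-1}=1-c+d+c^2-2cd+(d^2-c^3).\qedhere
\]
\end{proof}

\end{document}
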